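# On the fractional levels in the hierarchy of gradient catastrophes for the multidimensional homogeneous Euler equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The exponents with which derivatives of generic solutions of the $n$-dimensional homogeneous Euler equation blow up are studied at points of arbitrary rank. The known list of $n+1$ exponents $m/(m+1)$ is proved to be complete for $n\le6$ and incomplete for every $n\ge7$. The true number of levels lies between $\exp(cn^{1/3})$ and $\exp(Cn^{1/3}\log n)$. A sufficient condition and a necessary condition for a given rational exponent to occur are obtained, and they differ by a logarithmic factor. The strongest singularity is found exactly for each rank.

## 1. Introduction

The homogeneous Euler equation (HEE)
$$u_t+u\cdot\nabla u=0,\qquad x,u\in\mathbb R^n, \tag{1.1}$$
describes a medium of freely moving particles and is a standard model for the formation of caustics [4]. Its solutions, which are in general multivalued, are given by the hodograph relation
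$$x=tu+f(u), \tag{1.2}$$
where $f$ locally inverts the initial velocity [2]. One has $\partial u/\partial x=M^{-1}$ with $M=tI+Df(u)$. Derivatives therefore become infinite on the set $\Gamma=\{(t,u):\det M=0\}$.

Konopelchenko and Ortenzi [1] concluded that, for generic $f$, these blow-ups form a hierarchy of $n+1$ levels,
$$\partial u/\partial x\sim|\delta x|^{-m/(m+1)},\qquad m=1,\dots,n+1. \tag{1.3}$$
They obtained the full list by counting conditions at points where $M$ has corank one. For higher corank they treated the first two levels. The list was later applied to the vorticity [3]. Generic singularities of three-dimensional pressureless flows are studied in [5].

The exponents in question are Łojasiewicz exponents. For ideals in two complex variables their possible values are restricted by a theorem going back to Płoski (see [6]). Gabrielov and Khovanskii [7] and Pukhlikov [8] bounded a different invariant, the multiplicity, in terms of the codimension. These results do not say which exponents occur generically in a given dimension.

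In the present paper the hierarchy is studied for all ranks. At a point $(t,u)\in\Gamma$, the increments at fixed time are related by $\delta x=F(\delta u)$, where
$$F(v)=tv+f(u+v)-f(u).$$
We say that the point, or the germ $F$, has **order** $\lambda$ if $\min_{|v|=r}|F(v)|\asymp r^\lambda$ as $r\to0$. Then
$$\frac{|\delta u|}{|\delta x|}\le \mathrm{const}\cdot|\delta x|^{-(1-1/\lambda)}, \tag{1.4}$$
and the exponent cannot be lowered. The $m$-th level in (1.3) corresponds to $\lambda=m+1$.

We call $\lambda$ a **level** if every $f$ in some nonempty open set has a point of $\Gamma$ of order $\lambda$. The topology is that of $C^\infty$ convergence on compact sets. The set of levels is denoted by $\Lambda_n$. All arguments are local, so we take $f$ defined on $\mathbb R^n$. The following statements are proved.

**(A)** *The set $\Lambda_n$ is a finite set of rationals. For generic $f$, every point of $\Gamma$ has an order $\lambda\in\Lambda_n$. If $M$ has corank $k$ there, then*
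$$2\le\lambda\le n+3-k^2 .$$
*Every integer in this range occurs with corank $k$ for an open set of $f$.*

**(B)** *Every non-integer level satisfies $3<\lambda\le n/2$, and every half-integer in this range is a level. Hence the list (1.3) is complete if and only if $n\le6$.*

**(C)** *There are absolute constants $c,C>0$ with the following property. Let $n\ge2$, let $\lambda\ge3$ be a rational with reduced denominator $q$, and put*
$$\Delta=\min\{n^{1/3},(n/\lambda)^{1/2}\}.$$
*If $\log 2q\le c\Delta$, then $\lambda\in\Lambda_n$. If $\lambda\in\Lambda_n$, then $\log q\le C\Delta\log n$.*

Counting fractions gives, with other absolute constants and for $n\ge2$,
$$\exp(cn^{1/3})\le\#\Lambda_n\le\exp(Cn^{1/3}\log n). \tag{1.5}$$
Thus the strongest exponent $(n+1)/(n+2)$ of [1] is confirmed for all ranks, but the number of levels is $\exp(n^{1/3+o(1)})$.

Section 2 introduces generic data and the basic variational identities. Sections 3 and 4 contain the restrictions in (A) and (B), and Section 5 realizes the corresponding levels. The two halves of (C) are proved in Sections 6 and 7. A seven-dimensional example is given in Section 8.

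## 2. Generic blow-ups and their orders

Let $J$ be the space of polynomial maps $F:\mathbb R^n\to\mathbb R^n$ of degree at most $n+2$ with $F(0)=0$. For $F\in J$ and $0<r<1$, let $\gamma$ minimize $|F|$ on the sphere of radius $r$, and put $\phi=|F(\gamma)|$. There are a vector $w$ and a number $\mu$ such that
$$F(\gamma)=\phi w,\qquad DF(\gamma)^Tw=\mu\gamma,\qquad \gamma\cdot\gamma=r^2,\qquad w\cdot w=1. \tag{2.1}$$
For $\phi>0$ this is the Lagrange condition. For $\phi=0$ one takes $w$ orthogonal to $DF(\gamma)(\gamma^\perp)$. We choose $\gamma$ and $w$ as semialgebraic functions of $(F,r)$ [14].

We use the Puiseux theorem with parameters [15], in the form obtained by cell decomposition and induction on dimension:

> If $g(F,r)$ is semialgebraic and bounded in $r$ for each $F$, then the parameter space splits into finitely many connected semialgebraic analytic manifolds $\Sigma$ on which, for some integer $e\ge1$, the map $g(F,s^e)$, $s>0$, extends analytically to a neighbourhood of $\Sigma\times\{0\}$ in $\Sigma\times\mathbb R$.

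Apply this to $g=(\gamma,w,\phi)$, and write $\operatorname{ord}$ for the order of vanishing in $s$. Refine the partition so that the corank $k$ of $DF(0)$ and the number $N=\operatorname{ord}\phi\le\infty$ are constant on each piece. This is possible because the first coefficient of $\phi$ that is not identically zero vanishes only on a semialgebraic set of smaller dimension. The pieces will be called strata.

On a stratum one has $r=s^e$ and $\operatorname{ord}\gamma=e$, and the order of $F$ is $\lambda=N/e$. We consider only strata with $k\ge1$. Evaluating $F$ on the kernel of $DF(0)$ then gives $\lambda\ge2$. If $N$ is finite, the derivative of $u$ with respect to $x$ along the arc $\gamma$ has size $s^{e-N}$, which is the rate (1.4).

Let $\dot F$ be tangent to a stratum at $F$, and differentiate (2.1) in this direction at fixed $s$. Since $\dot\gamma\perp\gamma$, $\dot w\perp w$ and $\dot\phi=O(s^N)$, we get
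$$\dot F(\gamma)+DF(\gamma)\dot\gamma=O(s^N),\qquad \dot\gamma=O(s^e), \tag{2.2}$$
$$w\cdot\dot F(\gamma)=\dot\phi=O(s^N). \tag{2.3}$$

Let $\Theta_f(t,u)\in J$ be the Taylor polynomial of the germ $F$ at $(t,u)$. We call $f$ **generic** if $\Theta_f$ is transverse to all strata. The map $(t,u,P)\mapsto\Theta_{f+P}(t,u)$, with $P\in J$, is a submersion, because $P\mapsto P(u+\cdot)-P(u)$ is an automorphism of $J$. By the parametric transversality theorem, $f+P$ is generic for every $f$ and almost every $P$. For generic $f$, the map $\Theta_f$ meets only strata of codimension at most $n+1$.

## 3. On the admissible orders for a given rank

Fix $F$ in a stratum $\Sigma$. Number the coordinates so that $\operatorname{ord}\gamma_1=e$, and choose a constant vector $\mathbf e$ with $w(0)\cdot\mathbf e\ne0$.

The rank is constant on $\Sigma$, so the linear part of a tangent vector maps $\ker DF(0)$ into $\operatorname{im}DF(0)$. Choose a $k^2$-dimensional space of linear maps $L$ in which only $L=0$ has this property. Consider
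$$\dot F(v)=Lv+\sum_{2\le j\le n+2,\ j<\lambda}c_jv_1^j\,\mathbf e .$$
If $\dot F$ is tangent, then $L=0$. The $j$-th term contributes to $w\cdot\dot F(\gamma)$ at the exact order $je<N$, so (2.3) forces all $c_j$ to vanish. Hence
$$\operatorname{codim}\Sigma\ge k^2+\#\{j:2\le j\le n+2,\ j<\lambda\}. \tag{3.1}$$
If $\operatorname{codim}\Sigma\le n+1$, this first excludes $\lambda>n+2$, including $\lambda=\infty$. It then gives $\lceil\lambda\rceil\le n+3-k^2$.

Since $\lambda\le n+2$, a Taylor remainder $O(|v|^{n+3})$ does not change the order. For generic $f$, every point of $\Gamma$ therefore has the order of its stratum. This order is a level, because transverse intersections persist under perturbation. Conversely, every nonempty open set contains a generic $f$.

So every level is the order of one of the finitely many strata of codimension at most $n+1$. This proves (A), except for its last sentence.

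## 4. Non-integer levels: restrictions

Let $\operatorname{codim}\Sigma\le n+1$ and $\lambda\notin\mathbb Z$, and fix $F\in\Sigma$. Change the parameter $s$ so that $\gamma_1=\pm s^e$. This preserves (2.2). Write $\gamma=g+h$, where $g$ collects the terms whose exponents are divisible by $e$. Since $e\nmid N$, we have $h\ne0$. Put $\beta=\operatorname{ord}h>e$.

By the definition of the order, $\operatorname{ord}F(g)=je\le N$ for an integer $j$, and so $je<N$. Taylor's formula gives
$$F(g)+DF(g)h=F(\gamma)+O(s^{2\beta}).$$
All exponents in $F(g)$ are divisible by $e$, and none in $DF(g)h$ are. Both terms therefore have order at least $\min(N,2\beta)$. It follows that
$$2e<2\beta\le je<N,\qquad DF(\gamma)h=O(s^{2\beta}). \tag{4.1}$$
In particular $\lambda>j\ge3$.

Put $\tau_1=s^{1-e}\,d\gamma/ds$ and $\tau_2=s^{-\beta}h$. Their values at $s=0$ are nonzero and independent, since only $\tau_1$ has a nonzero first coordinate. Moreover
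$$DF(\gamma)\tau_1=O(s^{N-e}),\qquad DF(\gamma)\tau_2=O(s^\beta),\qquad N-e>\beta .$$
The two largest exponents in the Smith normal form of $DF(\gamma)$ over $\mathbb R[[s]]$ are thus at least $N-e$ and $\beta$. Hence there are row vectors $l_1(s),l_2(s)$, independent at $s=0$, with $l_1DF(\gamma)=O(s^{N-e})$ and $l_2DF(\gamma)=O(s^\beta)$. By (2.2), every tangent vector satisfies
$$l_1\dot F(\gamma)=O(s^N),\qquad l_2\dot F(\gamma)=O(s^{\beta+e}). \tag{4.2}$$

Let $S$ be the set of orders along $\gamma$ of polynomials vanishing at $0$. For each $\sigma\in S$ below $N$, choose one such polynomial. Its degree can be taken at most $n+2$. Let $P_1$ be a linear combination of these polynomials, and let $P_2$ be a combination of those with $\sigma<\beta+e$. Take vectors $\mathbf e_1,\mathbf e_2$ dual to $l_1(0),l_2(0)$.

A nontrivial combination $P_1\mathbf e_1+P_2\mathbf e_2$ is never tangent. It violates the first relation in (4.2) if $\operatorname{ord}P_1(\gamma)\le\operatorname{ord}P_2(\gamma)$, and the second one otherwise. Therefore
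$$\operatorname{codim}\Sigma\ge\#\{\sigma\in S:\sigma<N\}+\#\{\sigma\in S:\sigma<\beta+e\}. \tag{4.3}$$

The semigroup $S$ contains $e$. It also contains $\beta$, as one sees by subtracting a polynomial in $v_1$ from a suitable coordinate. Put $b=\beta/e$, and let $\{b\}$ be its fractional part. The elements $ie$ with $i\ge1$ and $\beta+ie$ with $i\ge0$ contribute
$$\lfloor\lambda\rfloor+\lceil\lambda-b\rceil+\lfloor b\rfloor+2=\lfloor\lambda\rfloor+\lceil\lambda-\{b\}\rceil+2$$
to (4.3). If $\{b\}=1/2$, this is at least $2\lambda+1$. Otherwise $2\beta<N$ is a further element, and the total is at least $2\lfloor\lambda\rfloor+3>2\lambda+1$.

So $2\lambda+1\le n+1$, and every non-integer level lies in $(3,n/2]$.

## 5. Stable blow-ups: integer and half-integer levels

Let $J_k$ be the analogue of $J$ for maps of $\mathbb R^k$, with the same degree bound $n+2$. Let $\Sigma_0\subset J_k$ be a submanifold whose elements have zero linear part and a common order $\lambda\le n+2$. Suppose that for some $G\in\Sigma_0$
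$$\operatorname{codim}\big(T_G\Sigma_0+\langle\mathrm{id},\partial_1G,\dots,\partial_kG\rangle\big)\le n-k. \tag{5.1}$$
We show that $\lambda$ then occurs with corank $k$ for an open set of $f$.

Choose $g_1,\dots,g_{n-k}\in J_k$ spanning a complement to the space in (5.1). Write $u=(a,z)\in\mathbb R^k\times\mathbb R^{n-k}$, take any $t_0>0$, and set
$$f(u)=\Big(G(a)+\sum_i z_ig_i(a),\,-z\Big)-t_0u. \tag{5.2}$$
The matrix $Df(0)$ is invertible, so $f$ is the local inverse of a smooth initial velocity.

For data close to $f$ and $(t,u)$ close to $(t_0,0)$, the last $n-k$ components of $F$ vanish on a graph $\delta z=\zeta(\delta a)$. Let $\hat F(\delta a)$ be the restriction of the first $k$ components to this graph. Then
$$|F|\asymp|\hat F(\delta a)|+|\delta z-\zeta(\delta a)|,$$
and $F$ and $\hat F$ have the same order and corank. The jet of $\hat F$ depends smoothly on that of $F$.

For (5.2) one has $\zeta=0$. The derivatives of $\hat F$ with respect to $t,a_i,z_i$ at $(t_0,0)$ are $\mathrm{id},\partial_iG,g_i$. Thus the jet of $\hat F$ meets $\Sigma_0$ transversally, and the intersection persists for all nearby data, as required.

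**Integer levels.** For $2\le m\le n+3-k^2$ take
$$G=(a_1^m+a_2^2+\dots+a_k^2,\ a_1a_2,\dots,a_1a_k).$$
Let $H\in J_k$ be close to $G$ and have zero linear part. For $y\in\mathbb R^{k-1}$, the polynomial $r^{-2}H(r,ry)$ is close to $(r^{m-2}+|y|^2,y)$. Its last $k-1$ components vanish on a curve $y=y_H(r)$. Let $\chi_H(r)$ be its first component on this curve.

Define $\Sigma_0$ by the condition $\chi_H=O(r^{m-2})$. Adding $a_1^j$ to the first component of $H$ adds $r^{j-2}$ to $\chi_H$. So $\Sigma_0$ is a submanifold of codimension $k^2+m-2$. For $H\in\Sigma_0$ and $|y|\le1$,
$$|H(r,ry)|\asymp|r|^m+r^2|y-y_H(r)|,$$
while $|H(a)|\asymp|a|^2$ outside this cone. Hence $H$ has order $m$.

For $k\ge2$, the linear parts of $\mathrm{id},\partial_1G,\dots,\partial_kG$ are independent. The codimension in (5.1) is then $k^2+m-3-k\le n-k$. For $k=1$ it is $\max(m-3,0)\le n-1$. This completes the proof of (A).

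**Half-integer levels.** Let $j\ge2$ and $n\ge2j+3$. Take the germ
$$G(a,b)=(a^2-b^3,\ ab^j),$$
which appears in Giusti's list of simple singularities [9]. Where $|a^2-b^3|\le\frac12(a^2+|b|^3)$, one has $|ab^j|\asymp|(a,b)|^{j+3/2}$. Elsewhere $|G|\ge\frac12(a^2+|b|^3)$. So $G$ has order $j+3/2$, attained on the cusp $a^2=b^3$.

Let $\Sigma_0$ be a small piece of the contact orbit of $G$. It consists of jets of maps $A\cdot(G\circ\psi)$, with $A$ an invertible matrix function and $\psi$ a diffeomorphism fixing $0$. The order is constant on $\Sigma_0$. By the tangent space formula [16], $T_G\Sigma_0+\langle\partial_aG,\partial_bG\rangle$ is the truncation of the module generated by $(G_i,0)$, $(0,G_i)$ and
$$\partial_aG=(2a,b^j),\qquad \partial_bG=(-3b^2,jab^{j-1}).$$
The combination $3b^2\partial_aG+2a\partial_bG$ shows that this module contains $(0,b^{j+2})$. The quotient of $J_2$ is therefore spanned by the $2j+2$ elements
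$$(b,0),\qquad(0,b^i)\ \ (1\le i\le j+1),\qquad(0,ab^i)\ \ (0\le i\le j-1). \tag{5.3}$$
Since $\mathrm{id}-\frac12\partial_aG=(0,b-b^j/2)$, adding $\mathrm{id}$ makes $(0,b)$ redundant. The codimension in (5.1) is at most $2j+1\le n-2$. This completes the proof of (B).

## 6. Levels with large denominators: existence

Integer levels are covered by (A). So let $\lambda=B+1+p/q$, with integers $B\ge2$ and $0<p<q$. Chains of equations are a familiar source of large Łojasiewicz exponents (see [10]). Here a chain is used to produce a large denominator at small codimension.

Let $\mathcal A$ consist of the powers of two up to $q$, together with the partial sums of the binary expansions of $p$ and $q$. It contains $1,p,q$ and has at most $3\log_22q$ elements. Each $i\in\mathcal A\setminus\{1\}$ is a sum $i'+i''$ of elements of $\mathcal A$.

Take $k=\#\mathcal A+3$ variables, namely $r$ and $X=(\xi,\eta,(\xi_i)_{i\in\mathcal A})$. Let $G$ have the $k$ components
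$$\xi^2-r^B,\qquad \eta^2+\sum_{i\in\mathcal A}\xi_i^2-r^B,\qquad \xi\xi_i-\xi_{i'}\xi_{i''}\quad(i\ne1), \tag{6.1}$$
$$\xi_q^2-r\xi^2,\qquad r\xi_p^2. \tag{6.2}$$
Give $r$ weight $1$ and the other variables weight $B/2$. Let $\Sigma_0$ be the affine space of maps obtained by adding terms of weight at least $B+1$ to (6.1) and terms of weight at least $B+2$ to (6.2).

A monomial of weight less than $B+1$ has degree at most two in $X$, and in degree two it has no factor $r$. A monomial of weight less than $B+2$ has degree at most three in $X$, and in degrees two and three it has at most one factor $r$. Hence, with an absolute constant,
$$\operatorname{codim}\Sigma_0=O(Bk^2+k^3). \tag{6.3}$$

We now show that every $H\in\Sigma_0$ has order $\lambda$. For small $v=(r,X)\neq0$, put $\varrho=|r|+|X|^{2/B}\ge|v|$. Suppose that all components of $H(v)$, except possibly the last, are at most $\varrho^\lambda$ in modulus.

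The sum of the first two components gives $|X|^2=2r^B+O(\varrho^{B+1})$, so $\varrho\asymp|r|\asymp|v|$. The first component gives $\xi^2=r^B(1+O(r))$. The ratios $z_i=\xi_i/\xi$ are therefore bounded. The other conditions give
$$z_i=z_{i'}z_{i''}+O(r),\qquad z_q^2=r+o(r).$$
By induction $z_i=z_1^i+O(r)$. Thus $r>0$, $|z_1|\sim r^{1/(2q)}$ and $z_p^2\sim r^{p/q}$. The last component of $H$ is then
$$r\xi^2z_p^2+O(r^{B+2})\sim r^\lambda. \tag{6.4}$$
It follows that $|H(v)|\ge\mathrm{const}\cdot|v|^\lambda$ for all small $v$.

For the opposite inequality it suffices, by (6.4), to find a real arc on which all components but the last vanish. Substitute $r=\sigma^2$ and $X=\sigma^B(\alpha,\beta,(y_i))$, and divide by $\sigma^{2B}$. The equations from (6.1) become
$$\alpha^2=1+O(\sigma^2),\qquad \beta^2+\sum y_i^2=1+O(\sigma^2),\qquad \alpha y_i=y_{i'}y_{i''}+O(\sigma^2).$$
Near $\alpha=\beta=1$, $y=0$, $\sigma=0$, the implicit function theorem solves them in terms of $(y_1,\sigma)$, with $y_q=y_1^q+O(\sigma^2)$. The remaining equation is $y_q^2=\sigma^2(1+O(\sigma^2))$. One of its branches is $y_1^q=\sigma+O(\sigma^2)$, and this defines the required arc.

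So, by (5.1) and (6.3), $\lambda$ is a level as soon as
$$n\ge C\big(\lambda\log^22q+\log^32q\big).$$
This proves the first half of (C).

## 7. Levels with large denominators: the upper bound

Fix $F$ in a stratum of codimension at most $n+1$, with $\gamma,w,\mu,\phi$ as in Section 2. The reduced denominator $q$ of $\lambda=N/e$ is the number of distinct values of $\zeta^N$ with $\zeta^e=1$. We shall interpret these values as critical values and count them. The use of near-critical points follows Yomdin's method [11]. The key step is a reduction to $O(\Delta)$ variables, with all others entering only quadratically.

Two published facts are needed.

- **Partly quadratic sets** (Basu, Pasechnik and Roy [13], extending Barvinok [12]). Let a subset of $\mathbb R^\ell\times\mathbb R^j$ be defined by $m$ polynomial equations and non-strict inequalities, of degree at most $2$ in the first group of variables and at most $d$ in the second. Then it has at most $\ell^2\big(O(\ell+m)\ell d\big)^{j+2m}$ connected components.
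- **Short paths** ([11], Chapter 4). For a semialgebraic family of subsets of a fixed ball, there is a constant $L_0$ such that any two points in one component of a member are joined in it by a piecewise smooth path of length at most $L_0$.

### 7.1. Approximation of the arc by few parameters

Let $\mathcal W$ be the space of series $w\cdot P(\gamma)$ modulo $s^{N+1}$, where $P$ runs over all polynomial vector fields. By (2.3), the fields in $J$ give at most $n+1$ dimensions modulo $s^N$, and hence at most $n+2$ modulo $s^{N+1}$. Constant fields add at most $n$. Monomials of degree above $n+2$ add nothing. Thus
$$\dim\mathcal W\le2n+2. \tag{7.1}$$
Let $K$ be the least positive integer such that
$$\max\Big\{\binom K3,\ \frac\lambda3\binom K2\Big\}>2n+2. \tag{7.2}$$
Since $\lambda\le n+2$, we have $K=O(\Delta)$ with an absolute constant.

Say that a series is *approximable to order $\rho$* by a list of series $y$ if it equals $P(y)/Q(y)+O(s^\rho)$. Here $P,Q$ are real polynomials of degree at most $n+3$, and $Q(y)\not\equiv0$.

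We shall find a number $\rho$ with
$$2\rho\le N+1\le3\rho, \tag{7.3}$$
and a list of at most $2K$ coordinates of $(\gamma,w)$, such that $\gamma$ is approximable to order $\rho$ and $w$ is approximable to order $N+1-2\rho$.

Start with a coordinate $y_0$ of $\gamma$ of order $e$. Given $y_0,\dots,y_{j-1}$, let $\rho_j\in\mathbb N\cup\{\infty\}$ be the supremum of the orders to which all coordinates of $\gamma$ are approximable by them. If $\rho_j>N/2$, we are done: take $\rho=(N+1)/2$ and approximate $w$ by zero. Otherwise let $y_j$ be a coordinate of $\gamma$ that is not approximable to any order above $\rho_j$. The numbers $\rho_j$ do not decrease.

Suppose that $y_1,\dots,y_K$ have been chosen, and put $\rho=\rho_K\le N/2$. For $a+\ell\le n+3$, let $E(a,\ell)$ be the span of the monomials
$$y_0^i\,y_{j_1}\cdots y_{j_\ell},\qquad 0\le i\le a,\quad 1\le j_1<\dots<j_\ell\le K .$$
Every nontrivial combination of these monomials satisfies
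$$\operatorname{ord}\le ae+\ell\rho. \tag{7.4}$$
For $\ell=0$ this is clear. For $\ell>0$, write the combination as $P+y_jQ$, where $j$ is the largest index that occurs. By induction $\operatorname{ord}Q\le ae+(\ell-1)\rho$. By the choice of $y_j$, we have $\operatorname{ord}(y_j+P/Q)\le\rho_j\le\rho$. This proves (7.4). In particular $\dim E(a,\ell)=(a+1)\binom K\ell$.

Now take $a=\lfloor\lambda/3\rfloor$, so that $ae\le N/3$. Some coordinate of $w$ has order zero. If $3\rho\le N$, multiplication by this coordinate would embed each of $E(0,3)$ and $E(a,2)$ in $\mathcal W$. This contradicts (7.1) and (7.2). Hence (7.3) holds.

Let $E$ be whichever of $E(0,2)$ and $E(a,1)$ has the larger dimension. Its nonzero elements have order at most $2\rho$, and $K\dim E>2n+2$. Choose a maximal set $I$ of indices for which the map
$$E^I\to\mathcal W,\qquad (Q_i)\mapsto\sum_{i\in I}w_iQ_i,$$
is injective. Then $\#I<K$. For each $l\notin I$, maximality gives a relation
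$$w_lQ_l+\sum_{i\in I}w_iQ_i=O(s^{N+1}),\qquad 0\ne Q_l\in E .$$
Division by $Q_l$ approximates $w_l$ to order $N+1-2\rho$. The list $y_0,\dots,y_K,(w_i)_{i\in I}$ has the required properties.

### 7.2. Counting the conjugate critical values

Differentiating (2.1) in $r$ gives $\mu=r^{-1}d\phi/dr$. This is a convergent series in $s$ of order $N-2e\ge0$. Add $\mu$ and $\phi$ to the list. We obtain a list $y(s)$ of $\nu\le2K+2$ coordinates of $Z(s)=(\gamma,w,\mu,\phi)$, and a rational map $R$, such that
$$Z(s)=R(y(s))+\big(O(|s|^\rho),\,O(|s|^{N+1-2\rho}),\,0,\,0\big) \tag{7.5}$$
for small complex $s$. Each coordinate in the list is approximated by itself, so $R$ parametrizes a graph and $DR$ is injective. Let $Q$ be the product of the denominators of $R$.

Fix a small $s>0$ and put $r=s^e$. Using the complex bilinear dot product, define on $\mathbb C^{2n+2}$
$$\Phi(v,\omega,m,p)=\omega\cdot F(v)-\frac m2(v\cdot v-r^2)-\frac p2(\omega\cdot\omega-1).$$
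The identities (2.1) continue analytically in $s$. For every $\zeta$ with $\zeta^e=1$, the point $Z(\zeta s)$ is therefore a critical point of $\Phi$, with critical value $\phi(\zeta s)$.

Let $\Psi(z,X)$ consist of the terms of degree at most two in $X=(X',X'')\in\mathbb C^{2n}$ of the polynomial
$$\Phi\big(z+(s^\rho X',\,s^{N+1-2\rho}X'',\,0,\,0)\big).$$
Each discarded term contains either three factors from $X'$, or two from $X'$ and one from $X''$. By (7.3), its coefficient is $O(s^{N+1})$.

By (7.5), the critical point $Z(\zeta s)$ corresponds to a pair $(z_\zeta,X_\zeta)$ with $z_\zeta=R(y(\zeta s))$ and $|z_\zeta|,|X_\zeta|\le B_0$. At these pairs
$$|\nabla\Psi|\le\varepsilon,\qquad|\Psi-\phi(\zeta s)|\le\varepsilon,\qquad\varepsilon=C_0s^{N+1}. \tag{7.6}$$
The constants $B_0$ and $C_0$ do not depend on $s$.

For small $s$, the number $\kappa=\min_\zeta|Q(y(\zeta s))|$ is positive. Consider the set $T$ of triples $(y,\theta,X)\in\mathbb C^\nu\times\mathbb C^\nu\times\mathbb C^{2n}$ satisfying
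$$|Q(y)|\ge\kappa,\qquad |R(y)|\le B_0,\qquad |X|\le B_0,\qquad|\nabla_X\Psi|\le\varepsilon,$$
$$\theta=\nabla_z\Psi\cdot DR(y),\qquad\theta\,(DR^*DR)^{-1}\theta^*\le\varepsilon^2 .$$
Here the derivatives of $\Psi$ are evaluated at $(R(y),X)$, and $*$ denotes the Hermitian adjoint. The second line says that $\nabla_z\Psi$, restricted to the tangent space of the graph, has norm at most $\varepsilon$. By (7.6), every $\zeta$ gives a point of $T$.

After squaring the norms and clearing denominators, $T$ is defined by $2\nu+5$ real polynomial conditions. They have degree at most two in the $4n$ real coordinates of $X$, because $\nabla_X\Psi$ is affine in $X$. They have degree $n^{O(1)}$ in the $4\nu$ real coordinates of $(y,\theta)$, because $\nu\le2n+2$. By the bound for partly quadratic sets, $T$ has at most $n^{O(K)}$ components. The constants in these exponents are absolute.

Suppose that the points given by $\zeta$ and $\zeta'$ lie in one component. The images of $T$ under $(y,\theta,X)\mapsto(R(y),X)$ form a semialgebraic family in a fixed ball, with parameters $s,\kappa$. So $(z_\zeta,X_\zeta)$ and $(z_{\zeta'},X_{\zeta'})$ are joined in the image by a path of length at most $L_0$. Along this path $|d\Psi|\le\varepsilon(|dz|+|dX|)$. Hence
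$$|\phi(\zeta s)-\phi(\zeta's)|\le(2L_0+2)\,C_0s^{N+1}.$$
Since $\operatorname{ord}\phi=N$, for sufficiently small $s$ this forces $\zeta^N=\zeta'^N$.

So $T$ has at least $q$ components, and $q\le n^{O(K)}=n^{O(\Delta)}$. This completes the proof of (C).

The lower bound in (1.5) follows for large $n$ by taking $\lambda=3+1/q$, and for the remaining $n$ by decreasing $c$. The upper bound follows because the interval $[2,n+2]$ contains at most $(n+2)q_0^2$ rationals with denominator at most $q_0$.

## 8. A seven-dimensional example

Take $n=7$, $j=2$ and $t_0=1$ in (5.2) and (5.3). The hodograph equations become
$$\begin{aligned}
x_1&=(t-1)u_1+u_1^2-u_2^3+u_3u_2,\\
x_2&=(t-1)u_2+u_1u_2^2+u_4u_1+u_5u_1u_2+u_6u_2^2+u_7u_2^3,\\
x_i&=(t-2)u_i,\qquad i=3,\dots,7 .
\end{aligned}$$
At $t=0$ they define an analytic velocity field near the origin. At $t=1$ the arc $u=(s^3,s^2,0,\dots,0)$ is mapped to $x=(0,s^7,0,\dots,0)$. On this branch of the solution, along the positive $x_2$-axis,
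$$\frac{\partial u_2}{\partial x_2}=\frac27\,x_2^{-5/7}.$$
The exponent $5/7$ lies strictly between the values $2/3$ and $3/4$ of the list (1.3). By Section 5, no small perturbation of the data removes it. By (B), it does not occur generically in any smaller dimension.

## 9. Conclusions

For $n\le6$ the hierarchy of generic blow-ups of the HEE is exactly the one proposed in [1]. In higher dimensions the two still agree for $\lambda>n/2$, but points of corank at least two add fractional levels below this value. These raise the total number of levels to $\exp(n^{1/3+o(1)})$. By (A)–(C), the exponents $1-1/\lambda$ that occur stably in some dimension are precisely $1/2$ and the rationals in $[2/3,1)$.

As in [1], the results concern the whole set $\Gamma$ of the multivalued solution. They do not assert that the new levels occur at the first catastrophe time. Two questions are left open. One is whether the factor $\log n$ in (1.5) can be removed. The other is the number of levels for potential flows, where the count of Section 7 does not apply directly because the perturbations must be gradients.
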